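# Rationality as Data Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area of a theory is the share of possible datasets that it permits, and its logarithm governs how far the theory can compress data. This paper determines the large-sample area of utility maximization. With $d$ goods and $n$ random budgets, the area is $\exp\{-\frac{d-1}{d+1}n\log n+O(n)\}$, and the weak axiom alone gives the same expression. With two or three goods, no collection of budgets fixed in advance improves on the leading term, so random designs are asymptotically the most demanding. The same analysis gives the growth rate of the number of rational types. In the limit, rationality shortens the description of a consumer's revealed preferences by the fraction $1/(d+1)$, and it compresses a population only if at least $d/(d+1)$ of its members pass the test.

## 1 Introduction

Becker (1962) observed that consumers who choose at random from their budget sets reproduce much of market demand theory. Economists have asked ever since how much utility maximization adds to the budget constraint. The usual measure is Selten's (1991) *area*, the fraction of feasible datasets that satisfy the Generalized Axiom of Revealed Preference (GARP). One minus the area is the power of the test in the sense of Bronars (1987). Beatty and Crawford (2011) showed that high pass rates can mean little once the area is taken into account.

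Cueva (2026) gives the area a second meaning. He treats a theory as a code, whose complexity is essentially the logarithm of the number of outcomes it permits. He also shows that complexity depends on the experimental design. His applications concern models with a few parameters. Utility maximization has no parameters to count, and the asymptotic complexity formula that he uses does not apply to it.

In practice, the area of GARP is computed by simulation. The closest theoretical result is that of Crawford and Tian (2026), who fix the number of observations and prove that the area tends to one as the number of goods grows. Kitamura and Stoye (2018) bound the number of rational choice patterns on $n$ budgets, for any number of goods, by the number of acyclic digraphs, whose logarithm has order $n^2$. I know of no earlier determination of the rate at which the area falls with $n$, and of no sharp limit on the power of all designs.

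This paper finds that rate. The intuition is that two budgets restrict each other's choices at precision $\delta$ only when their relative prices agree to within $\delta$ and their real incomes agree to within $\delta^2$. There are about $\delta^{-(d+1)}$ such classes of budgets. When $\delta=n^{-1/(d+1)}$, a typical observation has a class to itself and is free to move by $\delta$ in each of $d-1$ directions. The area is therefore about $\delta^{(d-1)n}$. Table 1 lists the resulting constants.

**Table 1.** Utility maximization on $n$ random budgets, as $n\to\infty$

| Goods | $-\log(\text{area})/(n\log n)$ | Compression gain if all pass | Break-even pass rate | Largest rational subset of random choices |
|---|---|---|---|---|
| 2 | 1/3 | 1/3 | 2/3 | $n^{3/4}$ |
| 3 | 1/2 | 1/4 | 3/4 | $n^{2/3}$ |
| $d$ | $\frac{d-1}{d+1}$ | $\frac1{d+1}$ | $\frac d{d+1}$ | $n^{(d+1)/(2d)}$ |

**Application 1: Experimental Design.** Laboratory tests often draw budgets at random, with two goods (Choi et al., 2007) or three (Ahn et al., 2014). One might expect carefully placed budgets to do much better. With two or three goods they cannot: every design fixed in advance has at least the area of a random design, to leading order. With more goods I obtain a bound for all designs that does not quite match.

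**Application 2: Compression Gain.** Counting rational patterns evaluates Cueva's criterion for utility maximization. Selten's measure asymptotically credits the theory with its whole pass rate, whereas compression gain subtracts $d/(d+1)$.

**Application 3: Imperfect Consistency.** The last application gives the order of the Houtman–Maks index of a consumer who chooses at random.

Section 2 fixes the setting and Section 3 computes the area. Sections 4–6 contain the applications, and Section 7 discusses what remains open.

## 2 Budgets, Areas and Peelings

There are $d\ge2$ goods, and $m=d-1$. Income is normalized to one. A *design* is a list of distinct price vectors $p_1,\dots,p_n$ in a fixed region $Q\subset\mathbb R^d_{++}$, which is a finite union of closed boxes with nonempty interiors. A design is *random* if its prices are independent draws from a density on $Q$ that is bounded above and away from zero.

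A dataset selects a bundle $x_i\ge0$ with $p_i\cdot x_i=1$ from each budget. For $i\ne j$, write $i\to j$ if $p_i\cdot x_j\le1$, and call the arc *strict* if the inequality is strict. GARP requires that no cycle contain a strict arc. It holds exactly when the data maximize a continuous, concave, monotone and nonsatiated utility function (Afriat, 1967; Varian, 1982). Call a dataset *pairwise consistent* if it has no two opposite strict arcs. Outside a null set, this is the weak axiom.

Let $a$ and $a^W$ be the probabilities that independent uniform choices on the budgets satisfy GARP and pairwise consistency, respectively. Thus $a\le a^W$.

Throughout, $n$ is large and
$$\delta=n^{-1/(d+1)},\qquad\text{so that}\qquad n\delta^{m+2}=1 .$$
The positive constants $c$ and $C$ may change from line to line. They depend only on $d$, $Q$, the density bounds and the constant $K$ in Theorem 1. "With high probability" means with probability tending to one.

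### Coordinates

Describe a bundle by its proportions $y$, the first $m$ entries of $x/\sum_l x_l$. These range over a simplex $\mathcal Y\subset\mathbb R^m$. Describe a price vector by $w=p_d$ and $q=(p_l-p_d)_{l\le m}$. The unit bundle with proportions $y$ then costs $\ell_p(y)=w+q\cdot y$. Writing $\ell_i$ for $\ell_{p_i}$, we have $p_i\cdot x_j=\ell_i(y_j)/\ell_j(y_j)$, so
$$i\to j\iff \ell_i(y_j)\le\ell_j(y_j). \tag{1}$$
Since $Q$ is compact, a uniform choice on any budget has a density in $y$ between $c$ and $C$.

A *peeling* is an ordering of the budgets together with sets $S_j\subset\mathcal Y$ such that $\ell_j<\ell_i$ on $S_j$ whenever $i$ comes after $j$. If $y_j\in S_j$ for all $j$, then by (1) every arc points forward, so GARP holds. Every peeling therefore gives
$$a\ge\prod_{j=1}^n\big(c\operatorname{vol}S_j\big). \tag{2}$$

## 3 The Area of Utility Maximization

Call a design *$K$-spread* if every Euclidean ball of radius $\delta$ contains at most $K/\delta$ of its prices. Regular grids have this property for a suitable $K$. So do random designs with high probability, by Chernoff's inequality and the identity $n\delta^d=1/\delta$.

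**Theorem 1.** *Every $K$-spread design has $a\ge(c\delta^{d-1})^n$. A random design has $a^W\le(C\delta^{d-1})^n$ with probability at least $1-e^{-n}$. Hence, with high probability for a random design, both $\log a$ and $\log a^W$ equal*
$$-\frac{d-1}{d+1}\,n\log n+O(n).$$

Transitivity thus contributes at most a bounded number of nats per observation beyond the weak axiom.

### 3.1 A Metric on Observations

An observation is a point $\omega=(q,w,y)$ of the compact set $\Omega$ determined by $p\in Q$ and $y\in\mathcal Y$. For two observations put $\Delta q=q-q'$, $\Delta y=y-y'$ and
$$t(\omega,\omega')=w-w'+\tfrac12\Delta q\cdot(y+y').$$
Then
$$(\ell-\ell')(y')=t-\tfrac12\Delta q\cdot\Delta y,\qquad(\ell'-\ell)(y)=-t-\tfrac12\Delta q\cdot\Delta y .$$
A pair is inconsistent when both quantities are negative. Consistency is therefore equivalent to
$$\Delta q\cdot\Delta y\le2|t|. \tag{3}$$

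Define
$$\operatorname{dist}(\omega,\omega')=\max\{|\Delta q|,\ |\Delta y|,\ |t|^{1/2}\}.$$
This is a metric on $\mathbb R^{2m+1}$. The triangle inequality follows from
$$t(\omega,\omega')+t(\omega',\omega'')-t(\omega,\omega'')=\tfrac12\big[(q-q')\cdot(y'-y'')-(q'-q'')\cdot(y-y')\big].$$
Integrating first over $w$ shows that every ball of radius $s$ has volume $c_ms^{2m+2}$, where $c_m$ depends only on $m$.

The metric is the standard one on the Heisenberg group. The next lemma is a discrete counterpart of the Ahlfors regularity of intrinsic Lipschitz graphs in that group (Franchi and Serapioni, 2016). Its proof uses Minty's (1962) change of variables.

**Lemma 1.** *Let $0<s\le1$. A pairwise consistent subset of $\Omega$ whose points are more than $s$ apart has at most $Cs^{-(m+2)}$ elements.*

*Proof.* Put $\varepsilon=s/8$, $u=y-q$ and $h=w+|y|^2/2$. In these variables $t=\Delta h-\frac12\Delta u\cdot(y+y')$. Attach to $\omega$ the set
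$$\Pi(\omega)=\{(u^*,h^*):\ |u^*-u|\le\varepsilon,\ \ |h^*-h-(u^*-u)\cdot y|\le\varepsilon^2\}.$$
Each such set has volume $c\varepsilon^{m+2}$ and lies in a fixed bounded region. It suffices to show that they are disjoint.

Suppose $(u^*,h^*)\in\Pi(\omega)\cap\Pi(\omega')$. Then $|\Delta u|\le2\varepsilon$. Subtracting the two constraints on $h^*$ gives
$$\big|t+\tfrac12(2u^*-u-u')\cdot\Delta y\big|\le2\varepsilon^2,$$
so $|t|\le2\varepsilon^2+\varepsilon|\Delta y|$. By (3),
$$|\Delta y|^2-2\varepsilon|\Delta y|\le\Delta q\cdot\Delta y\le4\varepsilon^2+2\varepsilon|\Delta y| .$$
Hence $|\Delta y|\le5\varepsilon$, $|\Delta q|\le7\varepsilon$ and $|t|\le7\varepsilon^2$. The two observations are then within distance $7\varepsilon<s$, a contradiction. ∎

### 3.2 The Upper Bound

A consistent dataset can now be described from coarse scales to fine ones, in the manner of Kolmogorov and Tikhomirov (1959).

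**Lemma 2.** *There is a set $N\subset\Omega$ of at most $Cn^2$ points, and a family $\mathcal F$ of at most $e^{Cn}$ subsets of $N$, each of size at most $Cn$, with the following property. For every finite pairwise consistent $A\subset\Omega$, some $F\in\mathcal F$ has a point within distance $\delta$ of each point of $A$.*

*Proof.* Let $J$ be the least integer with $2^{-J}\le\delta$. For $0\le l\le J$, fix a maximal $2^{-l}$-separated set $N_l\subset\Omega$, and put $N=N_J$. Comparing volumes gives $|N|\le C\delta^{-(2m+2)}\le Cn^2$. It also shows that a ball of radius $2^{1-l}$ contains at most $C$ points of $N_l$ or of $N_{l+1}$.

Let $N_l(A)$ consist of the points of $N_l$ within $2^{-l}$ of $A$. Each is within $2^{1-l}$ of a maximal $2^{-l}$-separated subset of $A$. Lemma 1 therefore gives $|N_l(A)|\le C2^{l(m+2)}$.

Every point of $N_{l+1}(A)$ lies within $2^{1-l}$ of $N_l(A)$. Given $N_l(A)$, there are thus at most $\exp(C2^{l(m+2)})$ possibilities for $N_{l+1}(A)$. Multiplying over $l$ leaves at most $\exp(C\delta^{-(m+2)})=e^{Cn}$ possibilities for $N_J(A)$. These form $\mathcal F$. ∎

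With a random design and uniform choices, the observations are independent and have a bounded density. Each falls within $\delta$ of a given $F$ with probability at most $Cn\delta^{2m+2}=C\delta^m$. A union bound over $\mathcal F$ gives
$$\mathbb E\,a^W\le\big(Cn^{-m/(m+2)}\big)^n. \tag{4}$$
Markov's inequality proves the upper bound in Theorem 1.

### 3.3 The Lower Bound

The lower bound perturbs the choices of one smooth consumer. Fix a ball $B(y^\circ,3c_0)\subset\mathcal Y$, and choose $\kappa\in(0,1]$ with $\kappa|q|\le c_0$ on $Q$. For $z\in B(y^\circ,c_0)$ define
$$y^z(p)=z-\kappa q,\qquad V(p)=w+q\cdot z-\tfrac\kappa2|q|^2 .$$
With $\Delta q=q_i-q_j$ and $V_i=V(p_i)$, direct expansion gives
$$(\ell_i-\ell_j)\big(y^z(p_j)+e\big)=V_i-V_j+\tfrac\kappa2|\Delta q|^2+\Delta q\cdot e. \tag{5}$$

Say that $i\neq j$ *blocks $j$ at radius $\rho$* if
$$\kappa|\Delta q|\le2\rho\quad\text{and}\quad|V_i-V_j|\le\rho|\Delta q| .$$
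If $V_i\ge V_j$, $|e|\le\rho$, and $i$ does not block $j$, then (5) is positive.

**Lemma 3.** *Every $K$-spread design has a peeling whose sets $S_j$ are open balls with radii $\rho_j\le\delta$ satisfying $\sum_j\log(\delta/\rho_j)\le Cn$.*

*Proof.* Let $\rho_j$ be the supremum of the radii $\rho\le\delta$ at which no budget blocks $j$. Order the budgets by increasing $V$, and let $S_j$ be the open ball of radius $\rho_j$ about $y^z(p_j)$. By (5), this is a peeling.

Now draw $z$ uniformly from $B(y^\circ,c_0)$. Blocking at radius $\rho\le\delta$ requires $|p_i-p_j|\le C\delta$, which leaves at most $C/\delta$ candidates $i$. A candidate with $\Delta q=0$ never blocks. For any other, $V_i-V_j$ equals $\Delta q\cdot z$ plus a constant, so it blocks with probability at most $C\rho$.

Thus $\Pr(\rho_j<\rho)\le C\rho/\delta$, and $\mathbb E\log(\delta/\rho_j)\le C$. Some $z$ satisfies the required bound. ∎

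Lemma 3 and (2) give $a\ge(c\delta^m)^n$, completing the proof of Theorem 1.

**Remark 1.** Homothetic utility is more demanding at leading order. By Varian (1983), it requires that the identity minimize $\prod_j\ell_{\pi(j)}(y_j)$ over permutations $\pi$. Suppose that no two price vectors are proportional and that the $y_j$ are independent and uniform on $\mathcal Y$. The minimizer is then almost surely unique, so by symmetry the event has probability $1/n!$. The logarithm of the homothetic area is therefore $-n\log n+O(n)$.

## 4 Application 1: Experimental Design

Theorem 1 leaves room for designs that cluster their budgets or arrange them in special patterns. This section bounds the area of every design.

### 4.1 Results

Put $\beta_2=1/3$, and $\beta_d=(d-2)/(d-1)$ for $d\ge3$.

**Theorem 2.** *Every design satisfies*
$$\log a\ge-\beta_d\,n\log n-Cn\log\log n .$$
*Consequently, for $d=2$ and $d=3$,*
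$$\inf_{\text{designs}}\log a=-\frac{d-1}{d+1}\,n\log n+O(n\log\log n),$$
*and random designs attain the leading term.*

The second assertion follows from the first and Theorem 1, because $\beta_d=(d-1)/(d+1)$ when $d\le3$.

The proof constructs a consumer adapted to the design. It assigns a height to each budget, as in semi-discrete optimal transport (Aurenhammer et al., 1998), and balances the heights by a fixed-point argument, as in Gale (1984). A random translation of the construction then removes almost all remaining conflicts between budgets.

I use the following standard facts. Here $E$ is a convex body in $\mathbb R^d$, with diameter $D$ and minimal width $W$.

- By John's ellipsoid theorem, $\operatorname{vol}E\ge cDW^{d-1}$. Also, any convex $E'\subset E$ has $\operatorname{diam}E'\ge cD\operatorname{vol}E'/\operatorname{vol}E$.
- A halfspace containing the centroid of $E$ contains at least $1/e$ of its volume (Grünbaum, 1960).
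- Let $\Gamma_1,\dots,\Gamma_n$ be closed subsets of the standard simplex in $\mathbb R^n$. If every $\lambda$ in the simplex belongs to some $\Gamma_j$ with $\lambda_j>0$, then the sets have a common point (Knaster, Kuratowski and Mazurkiewicz, 1929).

### 4.2 Choosing Heights

For $\psi\in\mathbb R^n$, define $L_j(v)=p_j\cdot v-\psi_j$ on $[0,1]^d$. Say that $i$ *undercuts $j$ on $E$* if $L_i<L_j$ somewhere on $E$.

**Lemma 4.** *Suppose fewer than $k$ budgets undercut $j$ on a convex body $E$, and let $1\le k'\le k$ be integers. There are a budget $j'$ and a simplex $E'\subset E$ such that fewer than $(d+1)k'$ budgets undercut $j'$ on $E'$, and*
$$\operatorname{vol}E'\ge c\,(k'/k)\operatorname{vol}E .$$

*Proof.* Let $R_i$ be the closed set of points of $E$ at which fewer than $k'$ of the functions lie strictly below $L_i$. A point outside $R_j$ belongs to $R_i$ for at least $k'$ budgets $i$ that undercut $j$. So either $R_j$ has at least half the volume of $E$, or some undercutter has $\operatorname{vol}R_i\ge(k'/2k)\operatorname{vol}E$. Let $j'$ be the budget so obtained.

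Take a simplex $E'$ of maximal volume with vertices in $R_{j'}$. By maximality, the barycentric coordinates of every point of $R_{j'}$ lie in $[-1,1]$. Hence $\operatorname{vol}E'\ge c\operatorname{vol}R_{j'}$. A budget that undercuts $j'$ on $E'$ does so at one of the $d+1$ vertices, and fewer than $k'$ do so at each. ∎

Let $\sigma=n^{-\beta_d}(\log n)^{-C}$. Call $j$ *well placed* if there are a convex body $E\subset[0,1]^d$ and a point $v\in E$ such that:

(a) $L_j(v)=\min_iL_i(v)$;

(b) the number of budgets that undercut $j$ on $E$, multiplied by the diameter of $E$, is at most $C$;

(c) $\operatorname{vol}E\ge n^{-2}$ and $\operatorname{vol}E\ge\sigma W$, where $W$ is the width of $E$.

The constants in this definition are fixed, and are taken large enough for the next lemma.

**Lemma 5.** *For every $\psi$, some budget is well placed.*

*Proof.* Consider triples $(j,E,k)$ in which fewer than $k$ budgets undercut $j$ on $E$, and track $\pi=kD$, where $D=\operatorname{diam}E$. Start with any $j$, $E=[0,1]^d$ and $k=n$.

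While $\pi$ exceeds a large constant, apply Lemma 4 with $k'=\lceil k/\sqrt\pi\rceil$, and take $(d+1)k'$ as the new $k$. Since $k/\sqrt\pi=\sqrt{k/D}\ge d^{-1/4}$, we have $k'\le Ck/\sqrt\pi$. The new diameter lies between $cDk'/k$ and $D$, so the new value of $\pi$ lies between $c$ and $C\sqrt\pi$.

The process therefore stops after $O(\log\log n)$ steps, with $c\le kD\le C$. Each step lowers $\operatorname{vol}E/k$ by at most a constant factor. At the end,
$$\operatorname{vol}E\ge\frac{1}{nD\Lambda},\qquad\Lambda=(\log n)^C. \tag{6}$$

If $d=2$, then (6) and $\operatorname{vol}E\le D^2$ give $D\ge(n\Lambda)^{-1/3}$, while $\operatorname{vol}E/W\ge cD$. If $d\ge3$, then $W^{d-1}\le C\operatorname{vol}E/D$ and (6) give
$$\frac{\operatorname{vol}E}{W}\ge c\,(\operatorname{vol}E)^{\frac{d-2}{d-1}}D^{\frac1{d-1}}\ge c\,(n\Lambda)^{-\frac{d-2}{d-1}}D^{-\frac{d-3}{d-1}}\ge c\,(n\Lambda)^{-\beta_d}.$$
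So (b) and (c) hold in both cases, with room for a further constant factor.

To obtain (a), let $j^*$ minimize $L_i$ at the centroid $v$ of $E$, and replace $E$ by $E\cap\{L_{j^*}\le L_j\}$. This set contains $v$ and keeps at least $1/e$ of the volume. Its diameter and width are no larger. Any budget that undercuts $j^*$ on it also undercuts $j$ on $E$. Hence $j^*$ is well placed. ∎

**Lemma 6.** *For some $\psi$, every budget is well placed.*

*Proof.* Let $B$ bound $|(p_i-p_j)\cdot v|$ on the cube for all $i,j$, and fix $M>nB$. For $\lambda$ in the standard simplex, put $\psi=M\lambda$. Let $\Gamma_j$ be the set of $\lambda$ for which $j$ is well placed.

Each $\Gamma_j$ is closed. Along a convergent sequence of $\lambda$, pass to a subsequence on which $(E,v)$ converges, by Blaschke's selection theorem. Conditions (a) and (c) pass to the limit. So does (b), because a strict undercutting inequality in the limit also holds late in the sequence.

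By Lemma 5, each $\lambda$ lies in some $\Gamma_j$. Condition (a) gives $\psi_j\ge\max_i\psi_i-B\ge M/n-B>0$, so $\lambda_j>0$. The Knaster–Kuratowski–Mazurkiewicz lemma gives a common point. ∎

### 4.3 Proof of Theorem 2

Take $\psi$ from Lemma 6, with a body and a point $v_j$ for each budget. Shrink each body about $v_j$ by the factor $1/\log n$, and call the result $E_j$. Write $D_j$ and $W_j$ for its diameter and width, and $k_j$ for the number of budgets that undercut $j$ on it. Then
$$k_jD_j\le C/\log n,\qquad \operatorname{vol}E_j/W_j\ge\sigma(\log n)^{-(d-1)} .$$

Draw $z$ uniformly from $[1,2]^d$, and order the budgets by increasing $\Psi_j=\psi_j+p_j\cdot z$. Ties have probability zero. Let $S_j\subset\mathcal Y$ be the set of proportions of the bundles in $E_j+z$. For any unit vector $e$, the variable $e\cdot z$ has density at most $\sqrt d$.

*Step 1: conflicts are rare.* For $v\in E_j$,
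$$(p_i-p_j)\cdot(v+z)=\Psi_i-\Psi_j+L_i(v)-L_j(v).$$
Let $i$ come after $j$. If $i$ does not undercut $j$ on $E_j$, this expression is positive. If it does, then (a) gives $L_i-L_j\ge-|p_i-p_j|D_j$ on $E_j$. The expression is still positive unless
$$0<\Psi_i-\Psi_j\le|p_i-p_j|D_j,$$
an event of probability at most $CD_j$. Hence, except with probability $C/\log n$, we have $\ell_j<\ell_i$ on $S_j$ for every later $i$.

*Step 2: the sets $S_j$ are large.* Let $e$ be a direction in which $E_j$ has width $W_j$, and put $s=|e\cdot(v_j+z)|$. Except with probability $C/\log n$, we have $s\ge1/\log n$.

A ray from the origin meets $E_j+z$ in a segment of length at most $CW_j/s$. If $W_j\le s/2$, this holds because $|e\cdot x|\ge s/2$ on $E_j+z$, while $e\cdot x$ varies by at most $W_j$. Otherwise it holds because the diameter is bounded. Since $E_j+z\subset[1,3]^d$, integration along rays gives $\operatorname{vol}E_j\le C(W_j/s)\operatorname{vol}S_j$. Thus
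$$\operatorname{vol}S_j\ge\sigma_1:=c\,\sigma(\log n)^{-d}.$$

Call $j$ *good* if the conclusions of both steps hold, and *bad* otherwise. Fix a $z$ with at most $Cn/\log n$ bad budgets.

*Step 3: inserting the bad budgets.* Build a peeling by removing budgets one at a time, taking the good ones in their given order. When the turn of a good budget $j$ comes, the lowest remaining function at each point of $S_j$ belongs either to $j$ or to a bad budget. Ties occur only on a null set.

If $j$ is strictly lowest on at least half of $S_j$, remove it and assign it that subset. Otherwise, some bad budget is strictly lowest on a subset of volume at least $\sigma_1/(2n)$. Remove that budget with that subset, and try $j$ again. Once the good budgets are gone, remove the others in turn, choosing each time one that is lowest on at least $1/n$ of $\mathcal Y$.

Good budgets receive volume at least $\sigma_1/2$, and bad ones at least $c\sigma_1/n$. By (2),
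$$\log a\ge n\log(c\sigma_1)-\frac{Cn}{\log n}\cdot\log n\ge-\beta_d\,n\log n-Cn\log\log n .\qquad∎$$

**Remark 2.** It matters that the design is fixed in advance. With two goods, pivot each budget about the previous choice, in the spirit of Blundell et al. (2003). Set $\ell_1\equiv1$ and
$$\ell_{k+1}(y)=\ell_k(y)+s_k\varepsilon^k(y-y_k),\qquad s_k=\pm1,\quad\varepsilon=2^{-n-2}.$$
Then $k+1\to k\to\dots\to1$. GARP therefore requires $\ell_{k+1}(y_{k+1})\le\ell_j(y_{k+1})$ for all $j\le k$, which implies $s_j(y_{k+1}-y_j)\le2\varepsilon$. Choose each sign so that the interval defined by these constraints is as short as possible. Its length is then at most $2^{-k}+4\varepsilon$, and a uniform chooser passes with probability at most $C^n2^{-n^2/2}$. The price changes are exponentially small, so the construction is only a theoretical benchmark.

## 5 Application 2: Compression Gain

Compression gain requires a finite outcome space, and revealed preference supplies a natural one. The other budget planes cut each budget into open convex *patches*. A *type* selects one patch from each budget (Kitamura and Stoye, 2018). It determines every arc $i\to j$, and it is *rational* if these arcs form no cycle.

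Let $I$ be the number of types and $H$ the number of rational types. Suppose that a fraction $r$ of the subjects facing the design pass the test. Cueva's (2026, Section 3.1) complexity and compression gain are
$$\operatorname{COMP}=\log(H+1-H/I),\qquad g=r-\frac{\operatorname{COMP}}{\log I}.$$

**Theorem 3.** *With high probability for a random design,*
$$\log I=(d-1)\,n\log n+O(n\log\log n),$$
$$\log H=\frac{d(d-1)}{d+1}\,n\log n+O(n\log\log n).$$
*Consequently,*
$$g=r-\frac d{d+1}+O\!\left(\frac{\log\log n}{\log n}\right).$$

*Proof.* **Upper bounds.** In $\mathbb R^m$, $k$ hyperplanes create at most $(k+1)^m$ cells. Hence $I\le n^{mn}$.

Fix a budget $i$ and a point $\omega^\circ=(q^\circ,w^\circ,y^\circ)$ of the set $N$ in Lemma 2. Budget $j$ can cut budget $i$ within $\delta$ of $y^\circ$ only if $|(\ell_j-\ell_i)(y^\circ)|\le C\delta$. Given $p_i$, this has probability at most $C\delta$. By Chernoff's inequality and a union bound, with high probability every such neighborhood, on every budget, meets at most $C(n\delta)^m$ patches.

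For $F\in\mathcal F$, let $k_i(F)$ count the points of $F$ that lie within distance $\delta$ of some observation with price $p_i$. A point $\omega^\circ$ is counted only if
$$|q_i-q^\circ|\le\delta,\qquad|w_i-w^\circ+(q_i-q^\circ)\cdot y^\circ|\le\tfrac32\delta^2,$$
an event of probability at most $C\delta^{m+2}=C/n$. Thus $\mathbb Ek_i(F)\le C$. By independence and Markov's inequality, $\sum_F\prod_ik_i(F)\le C^n$ with high probability.

Choosing a point in each patch of a rational type gives a consistent dataset. By Lemma 2, the type is specified by a set $F$ and, for each budget, one of the $k_i(F)$ points and a nearby patch. Therefore $H\le C^n(n\delta)^{mn}$.

**Lower bounds.** Call $p_i$ *interior* if the Euclidean ball of radius $1/\log n$ about it lies in $Q$. With high probability, all but $Cn/\log n$ of the prices are interior.

For an interior $p_i$ and any $y,y'\in\mathcal Y$, consider the wedge
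$$\{p:\ \ell_p(y)>\ell_i(y),\ \ \ell_p(y')<\ell_i(y')\}.$$
Its opening angle is at least $c|y-y'|$, so its probability is at least $c|y-y'|(\log n)^{-d}$. Wedges form a class of finite VC dimension. By the $\varepsilon$-net theorem of Haussler and Welzl (1987), with high probability every wedge of probability at least $C\log n/n$ contains a price from the design. Such a price puts $y$ and $y'$ in different patches. Every patch on an interior budget therefore has diameter at most
$$\varepsilon=C(\log n)^{d+1}/n .$$

Each interior budget thus has at least $c\varepsilon^{-m}$ patches, which gives the lower bound on $I$.

For $H$, use the peeling of Lemma 3. On an interior budget, $S_j$ meets at least $c(\rho_j/\varepsilon)^m$ patches, and on any other it meets at least one. Every selection of these patches is rational. Hence
$$\log H\ge m\Big(n-\frac{Cn}{\log n}\Big)\log\frac\delta\varepsilon-Cn .$$
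Finally, $\log(n\delta)$ and $\log(\delta/\varepsilon)$ both equal $\frac d{d+1}\log n+O(\log\log n)$. ∎

Since $H/I\to0$, Selten's predictive success $r-H/I$ tends to $r$. On large designs it favors rationality whenever a positive fraction of subjects pass. Compression sets a higher standard: with two goods, the theory beats the uniform code in the limit only if at least two thirds of the subjects pass.

The count also matters for random utility. The columns of the matrix in the Kitamura–Stoye test are exactly the rational types, so Theorem 3 gives the growth rate of that matrix.

## 6 Application 3: Imperfect Consistency

When a subject violates GARP, it is common to report the size of the largest subset of observations that satisfies it (Houtman and Maks, 1985). The next result shows how much consistency arises by chance.

**Theorem 4.** *With a random design and independent uniform choices, the largest subset satisfying GARP has between $cn^{(d+1)/(2d)}$ and $Cn^{(d+1)/(2d)}$ elements, with high probability.*

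*Proof.* Apply (4) with $k$ in place of $n$. The expected number of pairwise consistent subsets of size $k$ is at most
$$\binom nk\big(Ck^{-(d-1)/(d+1)}\big)^k\le\big(Cn\,k^{-2d/(d+1)}\big)^k .$$
This tends to zero when $k$ is a sufficiently large multiple of $n^{(d+1)/(2d)}$.

For the lower bound, put $\varepsilon=n^{-1/(2d)}$ and fix a consumer $y^z$ from Section 3.3. The change of variables from $(q,w)$ to $(q,V)$ preserves volume. In these coordinates, $Q$ contains at least $c\varepsilon^{-(d+1)}$ boxes with sides $\varepsilon$ in $q$ and $\varepsilon^2$ in $V$, any two separated by more than $\varepsilon$ in $q$ or by more than $\varepsilon^2$ in $V$.

Say that an observation *occupies* a box if its price lies in the box and $|y-y^z(p)|\le\kappa\varepsilon/2$. For each observation and box, this has probability at least $c\varepsilon^{2m+2}=c/n$. Each box is therefore occupied with probability at least $c$. These events are negatively correlated, so by Chebyshev's inequality at least $c\varepsilon^{-(d+1)}$ boxes are occupied with high probability.

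Keep one observation from each occupied box. None blocks another at radius $\kappa\varepsilon/2$. By (5), every arc among them strictly increases $V$, so they satisfy GARP. ∎

## 7 Discussion

Utility maximization removes about $\frac{d-1}{d+1}\log n$ nats of uncertainty from each of $n$ choices on random budgets. The weak axiom already delivers this amount. With two or three goods, no design fixed in advance extracts more at leading order. These results complement those of Crawford and Tian (2026): the area tends to one when goods are added at a fixed sample size, and it falls faster than exponentially when observations are added with a fixed number of goods.

Two limitations remain. First, the results are asymptotic. Their constants depend on $d$ and the price region, so they do not replace simulation at laboratory sample sizes.

Second, I have not settled the design problem for $d\ge4$. Theorem 1 shows that no $K$-spread design beats a random one at leading order. For arbitrary designs, Theorems 1 and 2 place the best exponent between $(d-1)/(d+1)$ and $(d-2)/(d-1)$. I conjecture that the smaller value is correct in every dimension.
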